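\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\def\field{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\mm{\mathfrak{m}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\seqmul{\overline{m}}

\begin{document}

\title{Symbolic powers of ideals of generic fat points in $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Harbourne--Huneke Conjecture predicts that $I^{(Nr)} \subset M^{(N-1)r}I^r$, where $I$ is
an ideal of fat points in $\PP^N$ and $M$ is the irrelevant ideal. It is known for general simple points.
We prove it, in characteristic zero, for general points with arbitrary multiplicities, in every
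dimension and on one Zariski open set for all $r$. Moreover, only the points of multiplicity one
have to be general; the others may be in any position. With no assumption of generality we obtain
the containment in $\PP^2$, and in all degrees divisible by $r$ in $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\field$ of characteristic zero. Let $N \geq 2$, let
$S=\field[x_0,\dots,x_N]$ and $M=(x_0,\dots,x_N)$. Write $\mm_p$ for the ideal of a point $p \in \PP^N$.
Distinct points $p_j$ and positive integers $m_j$ determine a \emph{fat points ideal} and its symbolic powers
$$I=\bigcap_j \mm_{p_j}^{m_j}, \qquad I^{(m)}=\bigcap_j \mm_{p_j}^{mm_j}.$$
Our subject is the following problem from \cite{HaHu}.

\begin{conjecture}[Harbourne--Huneke]
\label{conj}
Every fat points ideal $I \subset S$ satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for all $r \geq 1$.
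\end{conjecture}

For general simple points (all $m_j=1$) this was proved by Harbourne and Huneke \cite{HaHu} in $\PP^2$
and by Dumnicki \cite{Dum} in $\PP^3$. In higher dimensions Bisui and Nguyen \cite{BiNg}
obtained it for $r \gg 0$. After H\`a and Sivakumar \cite{HaSi} had proved the conjectures of Chudnovsky
and Demailly, Malara removed the restriction on $r$ \cite[Theorem 1.1]{Mal}:

\begin{theorem}[Malara]
\label{malara}
For every $n \geq 1$, Conjecture \ref{conj} holds for $\mm_{p_1} \cap \dots \cap \mm_{p_n}$
whenever $(p_1,\dots,p_n)$ lies in a suitable nonempty Zariski open subset of $(\PP^N)^n$.
\end{theorem}

Less is known when the multiplicities vary. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} treated
families of general fat points in $\PP^2$. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} proved that
$I^{((N+m-1)r)} \subset M^r(I^{(m)})^r$ for the ideal $I$ of any finite set of points; this is the predicted
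power of $M$ only for $N=2$. If all $m_j \geq 2$, the Conjecture follows from Euler's formula and the
method of \cite{ELS}. The difficulty is in schemes with both simple and multiple points.
The proofs for general simple points compare the regularity of $I$ with the initial degree of $I^{(Nr)}$,
and they rely on knowing the Hilbert function of $I$. For fat points this function is not known.

We settle the mixed case, without any assumption on the multiple points:

\begin{theorem}
\label{thm1}
Let $q_1,\dots,q_\ell \in \PP^N$, $\ell \geq 1$, be arbitrary distinct points, let $m_1,\dots,m_\ell \geq 2$ and
$n \geq 0$. There is a nonempty Zariski open set $U \subset (\PP^N)^n$ such that for $(p_1,\dots,p_n) \in U$ the ideal
$$I=\mm_{q_1}^{m_1} \cap \dots \cap \mm_{q_\ell}^{m_\ell} \cap \mm_{p_1} \cap \dots \cap \mm_{p_n}$$
satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for all $r \geq 1$.
\end{theorem}

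Our argument, together with Theorem \ref{malara}, gives the whole of Conjecture \ref{conj} for generic fat points:

\begin{theorem}
\label{thm2}
Let $m_1,\dots,m_s$ be any positive integers. For all $(p_1,\dots,p_s)$ in a nonempty Zariski open subset of
$(\PP^N)^s$ the ideal $I=\bigcap_j \mm_{p_j}^{m_j}$ satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for all $r \geq 1$.
\end{theorem}

We do not decide the Conjecture when $N \geq 3$ and the simple points are in special position.
For arbitrary configurations we prove the following.

\begin{theorem}
\label{thm3}
Let $I$ be any fat points ideal and let $F \in I^{(Nr)}$ be a form. If $N=2$, or if $N=3$ and $r$ divides $\deg F$,
then $F \in M^{(N-1)r}I^r$.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} for $N \geq 3$ are deduced from Propositions \ref{criterion}, \ref{high} and
\ref{low} in Section \ref{secN}. For $N=2$ they are contained in Theorem \ref{thm3}, which is proved in
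Section \ref{sec23}. The planar argument is that of \cite{EV} and \cite{BHM}, adapted to unequal multiplicities.

For a nonzero homogeneous ideal $I$ let $I_t$ be its part of degree $t$, let $\alpha(I)=\min\{t : I_t \neq 0\}$,
and let $I_{[k]}$ be the ideal generated by the forms in $I$ of degree at most $k$. The \emph{Waldschmidt constant}
of a fat points ideal is
$$\gamma(I)=\lim_{m \to \infty} \frac{\alpha(I^{(m)})}{m}=\inf_{m \geq 1} \frac{\alpha(I^{(m)})}{m}.$$
Two known results will be used throughout. The first is the inequality of H\`a and Sivakumar,
in the version for unequal multiplicities due to Dinh and H\`a.

\begin{proposition}
\label{demailly}
Let $I=\bigcap_j \mm_{p_j}^{a_j}$ and $I'=\bigcap_j \mm_{p_j}^{b_j}$ be fat points ideals with the same support.
If $ca_j \geq b_j+N-1$ for all $j$, then $\alpha(I') \leq c\gamma(I)-N+1$. In particular
\begin{equation}
\label{finite}
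\gamma(I) \geq \frac{\alpha(I^{(m)})}{m+N-1} \quad \text{for all } m \geq 1.
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 3.2]{DiHa} there are arbitrarily large integers $q$ with the following property: a nonzero form
vanishing to order at least $qb_j+(N-1)(q-1)$ at each $p_j$ has degree at least $q\alpha(I')+(N-1)(q-1)$.
Apply this to the forms in $I^{(\lceil cq \rceil)}$, divide by $q$ and let $q \to \infty$.
For \eqref{finite} take $I'=I^{(m)}$ and $c=m+N-1$.
\end{proof}

The second concerns multiplier ideals, which were brought to containment problems in \cite{ELS}.
For a nonzero form $F$ and a rational $\lambda>0$ let $\cJ(F^\lambda) \subset \cO_{\PP^N}$ be the multiplier
ideal of the divisor $\lambda \operatorname{div}F$, and let $J(F^\lambda) \subset S$ be the corresponding
saturated ideal. These ideals decrease as $\lambda$ grows.

\begin{proposition}
\label{mult}
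Let $F$ be a nonzero form of degree $d$. Then:
\begin{enumerate}
\item $F \in J(F^{1/r})^r$ for all $r \geq 1$,
\item if $m \geq 1$ and $\lambda \ord_p F \geq m+N-1$, then $J(F^\lambda) \subset \mm_p^m$,
\item $H^i(\PP^N,\cJ(F^\lambda)(t))=0$ for $i>0$ and $t>\lambda d-N-1$,
\item $J(F^\lambda)$ is generated in degrees at most $\lfloor \lambda d \rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
The multiplier ideal of $F^\lambda$ on the affine space $\field^{N+1}$ is homogeneous and agrees with $J(F^\lambda)$
away from the origin, so it is contained in $J(F^\lambda)$. For $\lambda=1$ it equals $(F)$. Thus 1) follows from
subadditivity \cite[Theorem 9.5.20]{Laz} on $\field^{N+1}$. Part 2) is \cite[Proposition 9.3.2]{Laz}, and 3) is
Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz}. By 3) the sheaf $\cJ(F^\lambda)$ is
$\lfloor \lambda d \rfloor$-regular, which gives 4).
\end{proof}

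\section{Results for $\PP^N$, $N \geq 3$}
\label{secN}

Let $N \geq 3$. Fix $q_i$ and $m_i \geq 2$ as in Theorem \ref{thm1}, and put
$$Q=\bigcap_{i=1}^{\ell} \mm_{q_i}^{m_i}, \qquad Q^+=\bigcap_{i=1}^{\ell} \mm_{q_i}^{m_i+N-1}, \qquad
P=\bigcap_{j=1}^{n} \mm_{p_j}, \qquad I=Q \cap P.$$
All points are assumed to be distinct. Since $I \subset \mm_{q_1}^2$, we have $\gamma(I) \geq 2$.
We start with a criterion for the containment which does not involve the regularity of $I$.

\begin{proposition}
\label{criterion}
Suppose that, for some integer $t$, the points $p_1,\dots,p_n$ impose independent conditions on $Q_{t+1}$ and
$N\gamma(I) \geq t+N+1$. Then $I^{(Nr)} \subset M^{(N-1)r}I^r$ for all $r \geq 1$.
\end{proposition}

\begin{proof}
Let $F \in I^{(Nr)}$ be a nonzero form of degree $d$ and let $k=\lfloor d/r \rfloor-N+1$. From $d/r \geq N\gamma(I)$
we get $d/r \geq 2N$ and $k \geq t+2$. For $c=\frac{N+1}{2N}$ we have
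$$cNm_i \geq m_i+N-1, \qquad c\,\frac{d}{r} \leq \frac{d}{r}-(N-1).$$
By Proposition \ref{mult} the ideal $J(F^{c/r})$ lies in $Q$ and is generated in degrees at most $k$,
while $J(F^{1/r}) \subset P$. Therefore
$$J(F^{1/r}) \subset J(F^{c/r}) \cap P \subset Q_{[k]} \cap P.$$

We claim that $Q_{[k]} \cap P \subset I_{[k]}$. This is clear in degrees at most $k$. Choose a linear form $L$ vanishing
at none of the $p_j$. Since $k-1 \geq t+1$, there are $G_1,\dots,G_n \in Q_{k-1}$ such that $G_j(p_i) \neq 0$ exactly
when $i=j$. Then
$$Q_k=I_k+\sum_j \field\, LG_j, \qquad \mm_{p_j}G_j \subset I_{[k]}.$$
As $S=\field[L]+\mm_{p_j}$, for $s \geq k$ we obtain
$$(Q_{[k]})_s=S_{s-k}Q_k \subset (I_{[k]})_s+\sum_j \field\, L^{s-k+1}G_j.$$
If an element of the right hand side vanishes at $p_j$, then the coefficient of $L^{s-k+1}G_j$ is zero.
This proves the claim.

It follows that $F \in J(F^{1/r})^r \subset (I_{[k]})^r$. The last ideal is generated by elements of $I^r$ of
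degree at most $rk$, and $d-rk \geq (N-1)r$.
\end{proof}

It remains to bound $\gamma(I)$ from below in terms of the Hilbert function of $Q$, whatever this function is.
For a sequence $\seqmul=(\mu_1,\dots,\mu_s)$ of positive integers let
$$\Gamma(\seqmul)=\sup \gamma\big(Q \cap \mm_{z_1}^{\mu_1} \cap \dots \cap \mm_{z_s}^{\mu_s}\big),$$
where $z_1,\dots,z_s$ run over distinct points different from the $q_i$. This number does not decrease when
$\seqmul$ is extended. We write $\mu^{\times s}$ for $\mu$ repeated $s$ times.

In the next lemma, part 1) is the device used in \cite{Mal}. Part 2) is the gluing of \cite{Dum} and \cite{BiNg};
we give a proof because our points $q_i$ are not general.

\begin{lemma}
\label{gammas}
\leavevmode
\begin{enumerate}
\item For fixed multiplicities and a real number $c$, the condition $\gamma>c$ on a fat points ideal is Zariski
open in the position of all its points.
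\item $\Gamma(1^{\times 2^N},\seqmul) \geq \Gamma(2,\seqmul)$.
\item If $a,b \geq 0$ and $g \geq 1$ are integers with $1+a+b \leq g^N$ and $2^Na+b \leq n$, then
$$\Gamma(1^{\times n}) \geq \frac{2+2a+b}{g^{N-1}}.$$
In particular $\Gamma(1^{\times n})>g$ for $n \geq g^N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $\gamma(I_0)>c$ and choose $m$ with $m\gamma(I_0)/(m+N-1)>c$. The ideals $I'$ of all configurations in a Zariski
neighbourhood satisfy $\alpha(I'^{(m)}) \geq \alpha(I_0^{(m)}) \geq m\gamma(I_0)$. Now use \eqref{finite}.

2) Let $I_0=I' \cap \mm_z^2$ be one of the ideals in the definition of $\Gamma(2,\seqmul)$. Take affine coordinates
$y_1,\dots,y_N$ with origin $z$. For general $\tau \in \field$ let $I_\tau$ be the intersection of $I'$ with the
ideal of the $2^N$ points $\{0,\tau\}^N$. Fix $m \geq 1$ and let $d=\alpha(I_0^{(m)})-1$. The rings
$$R_\tau=\field[y_1,\dots,y_N]/\big(y_1(y_1-\tau),\dots,y_N(y_N-\tau)\big)^m$$
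are the fibres of a free $\field[\tau]$-module of finite rank. The natural map $(I'^{(m)})_d \to R_\tau$ is injective
for $\tau=0$, because $(y_1^2,\dots,y_N^2)^m \subset (y_1,\dots,y_N)^{2m}$. Hence it is injective for general
$\tau$, and for such $\tau$ its kernel is $(I_\tau^{(m)})_d$. By \eqref{finite},
$$\Gamma(1^{\times 2^N},\seqmul) \geq \gamma(I_\tau) \geq \frac{\alpha(I_0^{(m)})}{m+N-1}.$$
The right hand side tends to $\gamma(I_0)$ as $m \to \infty$.

3) By 2) we have $\Gamma(1^{\times n}) \geq \Gamma(2^{\times a},1^{\times b})$. Take affine coordinates with origin $q_1$
and a set $A \subset \field$ of $g$ elements, with $0 \in A$, such that the grid $A^N$ contains no other $q_i$.
Put the $a$ double and $b$ simple points on this grid. By the Schwartz--Zippel lemma with multiplicities
\cite{DKSS}, every nonzero polynomial $f$ satisfies $\sum_{z \in A^N} \ord_z f \leq g^{N-1}\deg f$.
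For $f$ in the $m$-th symbolic power the sum is at least $(2+2a+b)m$, where $2m$ comes from $q_1$.
\end{proof}

For an integer $j \geq 0$ define an increasing function $\varphi_j$ on $[0,\infty)$ by
$$\varphi_j\left(\binom{x}{N}\right)=\binom{x+j}{N} \quad \text{for real } x \geq N-1.$$

\begin{lemma}
\label{growth}
\leavevmode
\begin{enumerate}
\item If $V \subset S_t$ is a nonzero subspace, then $\dim S_jV \geq \varphi_j(\dim V)$.
\item The function $\varphi_j$ is concave, and $\varphi_j(w)^{1/N} \geq w^{1/N}+j/(N!)^{1/N}$.
\item $\dim (S/Q^+)_{t+N-1} \geq \varphi_{N-1}(\dim (S/Q)_t)$ for all $t \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) It is enough to take $j=1$. Write $\dim V=\binom{x}{N}=\sum_{i=k}^{N} \binom{a_i}{i}$ with integers
$a_N>\dots>a_k \geq k \geq 1$. By Macaulay's theorem \cite{Mac}, $\dim S_1V$ is smallest when $V$ is a
lexicographic segment, that is,
$$\dim S_1V \geq \sum_{i=k}^{N} \binom{a_i+1}{i}=\binom{x}{N}+\sum_{i=k}^{N} \binom{a_i}{i-1}.$$
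The last sum is at least $\binom{x}{N-1}$ by Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov}.

2) Let $f=\binom{x}{N-1}$ and $w=\binom{x}{N}=f \cdot (x-N+1)/N$. Then
$$N\frac{dw}{df}=x-N+1+\Big(\sum_{i=0}^{N-2} \frac{1}{x-i}\Big)^{-1}$$
is positive and increasing. So $f$ is a concave function of $w$, and so is $\varphi_1(w)=w+f$. Iterates of an
increasing concave function are concave. The inequality is the superadditivity of the geometric mean,
applied to $(x,x-1,\dots,x-N+1)$ and $(j,\dots,j)$.

3) Let $\mathcal{D}=\field[\partial/\partial x_0,\dots,\partial/\partial x_N]$. In characteristic zero
$\mathcal{D}_s$ is dual to $S_s$. The annihilator $V \subset \mathcal{D}_t$ of $Q_t$ has dimension $\dim (S/Q)_t \geq 1$.
Derivatives of order $N-1$ map $Q^+$ into $Q$, so $\mathcal{D}_{N-1}V$ annihilates $Q^+_{t+N-1}$. Now apply 1) in $\mathcal{D}$.
\end{proof}

From now on let $n \geq 1$, let $t$ be the integer determined by
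$$\dim Q_t<n \leq \dim Q_{t+1},$$
and let $T=t+N+1$. Our aim is to prove that $N\gamma(I) \geq T$ for general $p_1,\dots,p_n$.

\begin{proposition}
\label{high}
If $T \geq 2N+1$, then $\Gamma(1^{\times n})>T/N$, except possibly in the following cases:
\begin{equation}
\label{list}
N=3,\ 7 \leq T \leq 12; \qquad N=4,\ T \in \{9,10,13\}; \qquad N=5,\ T \in \{11,12\}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\Gamma(1^{\times n}) \leq T/N$ and put
$$g=\Big\lceil \frac{T}{N} \Big\rceil \geq 3, \qquad a=\Big\lfloor \frac{n}{2^N} \Big\rfloor, \qquad
s=\Big\lfloor \frac{(N+1)T}{2N} \Big\rfloor-N+1.$$
By Lemma \ref{gammas} we have $n<g^N$ and $\Gamma(2^{\times a}) \leq T/N$. Let $0 \leq i \leq a$ and let $z_1,\dots,z_i$
be any distinct points outside $\{q_1,\dots,q_\ell\}$. All multiplicities of
$I'=Q \cap \mm_{z_1}^2 \cap \dots \cap \mm_{z_i}^2$ are at least $2$. So Proposition \ref{demailly}, with both ideals
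equal to $I'$ and $c=(N+1)/2$, gives $\alpha(I') \leq s$.

We can therefore choose, in the order $G_0,z_1,G_1,z_2,\dots,G_a,z_{a+1}$, nonzero forms $G_i \in Q_s$ and points
$z_i$ such that $G_i$ is singular at $z_1,\dots,z_i$ and $G_i(z_{i+1}) \neq 0$. These forms have no linear syzygy.
Indeed, let $\sum L_iG_i=0$ with linear forms $L_i$, and let $i$ be the least index with $L_i \neq 0$. Then $L_iG_i$ is
singular at $z_{i+1}$, which is impossible. Thus
$$\dim Q_{s+1} \geq (N+1)(a+1)>\frac{(N+1)n}{2^N}.$$
Let $j=t-s-1$. Since $T>N(g-1)$,
\begin{equation}
\label{jlow}
j=\Big\lceil \frac{(N-1)T}{2N} \Big\rceil-3 \geq \Big\lfloor \frac{(N-1)(g-1)}{2} \Big\rfloor-2 \geq 0.
\end{equation}
Lemma \ref{growth} yields
$$n^{1/N}>(\dim Q_t)^{1/N} \geq \frac{(N+1)^{1/N}}{2}\,n^{1/N}+\frac{j}{(N!)^{1/N}}.$$
As $n^{1/N}<g$, we obtain
\begin{equation}
\label{jup}
j<\kappa_N g, \quad \text{where } \kappa_N=(N!)^{1/N}\Big(1-\frac{(N+1)^{1/N}}{2}\Big).
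\end{equation}
We have $\kappa_3<0.375$, $\kappa_4<0.56$, $\kappa_5<0.75$ and $\kappa_6<1$. Now compare \eqref{jlow} with \eqref{jup}.
\begin{itemize}
\item
$N=3$. Then $g-3<0.375g$, so $g \leq 4$ and $T \leq 12$.
\item
$N=4$. Then $1.5g-4<0.56g$, so $g \leq 4$. Here $j=\lceil 3T/8 \rceil-3$. If $g=3$, then $j \leq 1$ and $T \leq 10$.
If $g=4$, then $j \leq 2$ and $T=13$.
\item
$N=5$. Then $2g-4<0.75g$, so $g=3$. Hence $j=\lceil 2T/5 \rceil-3 \leq 2$ and $T \leq 12$.
\item
$N \geq 6$. We first check that $\kappa_N \leq (N-3)/3$. For $N=6$ this was noted above. For $N \geq 7$ put
$w=(N+1)^{1/N}$. From $N! \leq \mathrm{e}\sqrt{N}(N/\mathrm{e})^N \leq (N+1)(N/\mathrm{e})^N$ we get
$$\kappa_N \leq \frac{N}{\mathrm{e}}\,w\Big(1-\frac{w}{2}\Big) \leq \frac{N}{2\mathrm{e}} \leq \frac{N-3}{3}.$$
On the other hand \eqref{jlow} gives $j \geq N-3+(g-3)\lfloor (N-1)/2 \rfloor \geq (N-3)g/3$.
This contradicts \eqref{jup}. \qedhere
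\end{itemize}
\end{proof}

\begin{proposition}
\label{low}
In each of the cases \eqref{list} we have $\dim Q^+_{t+1} \leq n$ or $\Gamma(1^{\times n})>T/N$.
\end{proposition}

\begin{proof}
Assume that $\dim Q^+_{t+1}>n$. Then
\begin{equation}
\label{plus}
\dim Q^+_{t+1} \geq n+1 \geq \dim Q_t+2.
\end{equation}

We first exclude $T=2N+1$, that is, $t=N$. In this case $Q^+_{N+1} \neq 0$ forces $m_i=2$ for all $i$.
Let $\Lambda \subset S_1$ be the space of linear forms vanishing at all the $q_i$, and let $c=\dim \Lambda \leq N$.
A form in $Q^+_{N+1}$ defines a cone with vertex at each $q_i$, so it is a polynomial in the elements of $\Lambda$.
Thus $c \geq 1$ and $\dim Q^+_{N+1}=\binom{N+c}{c-1}$. For a linear form $L \notin \Lambda$, the space $Q_N$ contains
$\bigoplus_{i=2}^{N} L^{N-i}\Lambda^i$, which has dimension $\binom{N+c}{c}-c-1$. Finally,
$$\binom{N+c}{c}-\binom{N+c}{c-1}=(N+1-c)\prod_{i=2}^{c} \frac{N+i}{i} \geq 2^{c-1} \geq c.$$
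Hence $\dim Q^+_{N+1} \leq \dim Q_N+1$, contrary to \eqref{plus}.

Eight cases remain. Put
$$B=\dim S_t=\binom{T-1}{N}, \qquad C=\dim S_{t+N-1}=\binom{T+N-2}{N},$$
and consider the concave function
$$\Phi(w)=\varphi_{N-2}(w)+\varphi_{N-1}(B+2-w), \qquad 2 \leq w \leq B+2.$$
For $w_0=\dim Q_t+2$, Lemma \ref{growth} and \eqref{plus} give
$$\Phi(w_0) \leq \dim Q^+_{t+N-1}+\dim (S/Q^+)_{t+N-1}=C.$$
On the other hand $\Phi(2)>\varphi_{N-1}(B)=C$. So if $\Phi(n_0)>C$ for an integer $n_0$, then $w_0>n_0$ by concavity,
and $n \geq w_0-1 \geq n_0$.

The table lists such an $n_0$ in each case. The numbers $u$ and $v$ satisfy
$\binom{u}{N} \leq n_0$ and $\binom{v}{N} \leq B+2-n_0$, so that
$$\Phi(n_0) \geq \sigma=\binom{u+N-2}{N}+\binom{v+N-1}{N}.$$
The values of $\sigma$ are rounded down.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|cc|cccc|cccc}
N & T & n_0 & B+2-n_0 & u & v & \sigma & C & g & a & b & (2+2a+b)/g^{N-1} \\ \hline
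3 & 8 & 21 & 16 & 6.07 & 5.65 & 84.1 & 84 & 2 & 2 & 5 & 11/4 \\
3 & 9 & 26 & 32 & 6.4 & 6.8 & 120.4 & 120 & 3 & 0 & 26 & 28/9 \\
3 & 10 & 42 & 44 & 7.368 & 7.466 & 165.1 & 165 & 2 & 5 & 2 & 14/4 \\
3 & 11 & 49 & 73 & 7.68 & 8.63 & 221.4 & 220 & 2 & 6 & 1 & 15/4 \\
3 & 12 & 63 & 104 & 8.25 & 9.58 & 287.8 & 286 & 4 & 0 & 63 & 65/16 \\
4 & 10 & 66 & 62 & 7.9 & 7.8 & 502.8 & 495 & 3 & 0 & 66 & 68/27 \\
4 & 13 & 170 & 327 & 9.5 & 10.9 & 1375.3 & 1365 & 3 & 6 & 74 & 88/27 \\
5 & 12 & 193 & 271 & 9.5 & 10 & 3017.6 & 3003 & 3 & 0 & 193 & 195/81
\end{array}
$$
In every row $\sigma>C$, so $n \geq n_0$. Moreover $n_0=2^Na+b$, $1+a+b \leq g^N$, and the last entry exceeds $T/N$.
By Lemma \ref{gammas} we conclude that $\Gamma(1^{\times n})>T/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $N \geq 3$]
If $n=0$, apply Proposition \ref{criterion} with $t=0$. Let $n \geq 1$, and let $t$ and $T$ be as above.
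Recall that $n$ general points impose $\min\{n,\dim V\}$ conditions on any given space $V$ of forms of one degree.
In particular they impose independent conditions on $Q_{t+1}$. By Propositions \ref{high} and \ref{low} and part 1) of
Lemma \ref{gammas}, one of the following holds on a nonempty open subset of $(\PP^N)^n$:
\begin{equation}
\label{three}
T \leq 2N, \qquad \text{or} \qquad (Q^+ \cap P)_{t+1}=0, \qquad \text{or} \qquad \gamma(I)>T/N.
\end{equation}
Each of these implies $N\gamma(I) \geq T$. For the first use $\gamma(I) \geq 2$. For the second note that
$Nm_i \geq (m_i+N-1)+N-1$, so Proposition \ref{demailly} with $c=N$ gives
$$t+2 \leq \alpha(Q^+ \cap P) \leq N\gamma(I)-N+1.$$
Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $N \geq 3$]
If all points are simple, use Theorem \ref{malara}. If none is, use Theorem \ref{thm1}. Otherwise place the multiple
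points so that $\dim Q_d$ is as small as possible for every $d$. This is a nonempty open condition, since these
dimensions do not depend on the points once $d \geq \sum m_i$. Then choose the simple points as in the preceding
proof. The conditions \eqref{three} are open in the position of all the points. Moreover, the ideals $Q'$ and $I'$ of
all configurations in a Zariski neighbourhood satisfy
$$\dim I'_{t+1} \leq \dim I_{t+1}=\dim Q_{t+1}-n \leq \dim Q'_{t+1}-n,$$
so the simple points still impose independent conditions on $Q'_{t+1}$. Hence Proposition \ref{criterion} applies
on a neighbourhood of the chosen configuration.
\end{proof}

\section{Results for arbitrary points in $\PP^2$ and $\PP^3$}
\label{sec23}

For $N=3$ we need a case of Fujino's vanishing theorem \cite[Theorem 11.1]{Fuj}. Let $D$ be an effective
$\mathbb{Q}$-divisor on $\PP^N$. Its non-lc ideal $\cJ_{\mathrm{NLC}}$ is trivial exactly where $(\PP^N,D)$ is log
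canonical, and it is contained in the multiplier ideal of $(1-\eta)D$ for $0<\eta<1$. Let $W$ be a finite set of
points which are log canonical centres and near which the pair is log canonical. The theorem says that
\begin{equation}
\label{fujino}
H^1\big(\PP^N,\mathcal{I}_W\cJ_{\mathrm{NLC}}(t)\big)=0 \quad \text{for } t>\deg D-N-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $I=\bigcap_j \mm_{p_j}^{m_j}$ and $F \neq 0$. Write $F=A^rG$, where each irreducible factor of $G$ has
multiplicity less than $r$. Put
$$D=\tfrac{1}{r}\operatorname{div}G, \qquad k=\lfloor \deg D \rfloor, \qquad a_j=\ord_{p_j}A.$$
Since $\mult_{p_j}D \leq \deg D$ and $a_j$ is an integer, we have $a_j \geq Nm_j-k \geq m_j+N-1-k$. If $k \leq N-1$,
then Euler's formula, applied $N-1-k$ times, gives $A \in M^{N-1-k}I$. As $G \in M^{rk}$, we are done in this case.

Let $k \geq N$ and $I'=\bigcap_{a_j<m_j} \mm_{p_j}^{m_j-a_j}$, so that $AI' \subset I$. We have
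\begin{equation}
\label{multD}
\mult_{p_j}D \geq Nm_j-a_j \geq (m_j-a_j)+N-1,
\end{equation}
hence $J(G^{1/r}) \subset I'$. It suffices to find a $(k-N+1)$-regular ideal sheaf $\cJ'$ whose saturated ideal $J'$
satisfies $J(G^{1/r}) \subset J' \subset I'$. Indeed, then $J'$ is generated in degrees at most $k-N+1$ and
$G \in (J')^r$. So $G \in M^{(N-1)r}(I')^r$ and $F \in M^{(N-1)r}I^r$.

All coefficients of $D$ are less than $1$, so $\cJ(G^{1/r})$ is trivial in codimension one. For any ideal sheaf
$\cJ' \supset \cJ(G^{1/r})$ we therefore have
$$H^N(\cJ'(k-2N+1))=H^N(\cO_{\PP^N}(k-2N+1))=0.$$
It remains to ensure that $H^i(\cJ'(k-N+1-i))=0$ for $0<i<N$.

If $N=2$, take $\cJ'=\cJ(G^{1/r})$. Then $H^1(\cJ'(k-2))=0$ by Proposition \ref{mult}.

If $N=3$ and $r$ divides $\deg F$, then $\deg D=k$. Let $\cJ^-=\cJ(G^{(1-\eta)/r})$ for a sufficiently small rational
$\eta>0$. This sheaf is trivial exactly where $(\PP^3,D)$ is log canonical. Let $W$ be the set of those $p_j$ with
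$a_j<m_j$ at which $\cJ^-$ does not vanish to order $m_j-a_j$. By Proposition \ref{mult}, both inequalities in
\eqref{multD} are equalities for $p_j \in W$. Thus $m_j=1$, $a_j=0$, $\mult_{p_j}D=3$, and $\cJ^-$ is trivial at $p_j$.
So the pair is log canonical near $p_j$, and blowing up $p_j$ shows that it is a log canonical centre.

Put $\cJ'=\cJ^- \cap \mathcal{I}_W$. Then $J(G^{1/r}) \subset J' \subset I'$, and there is an exact sequence
$$0 \longrightarrow \cJ' \longrightarrow \cJ^- \longrightarrow \cO_W \longrightarrow 0.$$
By Proposition \ref{mult}, $\cJ^-(t)$ has no higher cohomology for $t \geq k-4$. This gives $H^2(\cJ'(k-4))=0$.
By \eqref{fujino} the sections of $\cJ_{\mathrm{NLC}}(k-3) \subset \cJ^-(k-3)$ map onto $H^0(\cO_W(k-3))$.
Hence also $H^1(\cJ'(k-3))=0$.
\end{proof}

\end{document}
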